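\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}

\newcommand{\KS}{\mathrm{KS}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title[Hardness of Refutation beyond the Kesten-Stigum Threshold]{Planted CSPs and the Hardness of Refuting Colorings and Communities up to and beyond the Kesten-Stigum Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banks, Kleinberg and Moore conjectured that no efficient algorithm can refute the existence of a $k$-coloring, or of a good partition, in a random $d$-regular graph below the Kesten-Stigum threshold. We derive this from the conjecture of Feldman, Perkins and Vempala on noisy planted constraint satisfaction problems, taken over arbitrary constant alphabets. That assumption specifies only an exponent, and makes no reference to a sharp threshold. For disassortative partitions we obtain the entire conjectured range for every $k \ge 3$. For colorings we obtain it for all large $k$, and show that hardness persists up to $d = (\pi^2/8 - o(1))k^2$, where a planted coloring is already easy to detect. The main tool is a reduction showing that planted constraints with pairwise independent inputs can be composed to any constant depth, so that the hidden output of one constraint becomes a hidden input of the next.
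\end{abstract}

\maketitle

\section{Introduction}

A sparse random graph with enough edges has no proper $k$-coloring, and a short counting argument shows it. That argument concerns the ensemble, however, and says nothing about the particular graph in front of us. How many edges does it take before an efficient algorithm can \emph{certify} that no coloring exists? If there is a range of densities where none can, what is the reason?

Let $G(n,d/n)$ be the Erd\H{o}s-R\'enyi graph and $G_{n,d}$ the random $d$-regular graph, with $d$ constant and $n$ even. We say an event holds with high probability if its probability tends to $1$ as $n \to \infty$, and with positive probability if its probability stays bounded away from $0$. Both graphs stop being $k$-colorable at $d = (2+o_k(1)) k \ln k$~\cite{achlioptas-moore,achlioptas-naor}. We say that a randomized algorithm \emph{refutes} a property in one of these models if it never rejects a graph that has the property, but rejects the random graph with positive probability.

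The same question can be asked about communities. Fix $0 < \tau < 1$, and call a partition of the vertices into $k$ groups \emph{good} if at most a fraction $\tau/k$ of the edges lie within groups.\footnote{In~\cite{bkm} the fraction is exactly $\tau/k$. We follow~\cite{bbkmw} in using an inequality, so that divisibility plays no role.} These are the partitions planted by the disassortative stochastic block model, and colorings are the case $\tau = 0$. A planted partition can be detected in polynomial time when $d$ exceeds the \emph{Kesten-Stigum threshold}~\cite{abbe-sandon,bmr}, which for regular graphs is
\[
d_\KS = \left( \frac{k-1}{1-\tau} \right)^2 + 1 \, .
\]
Below it, detection is believed to be hard~\cite{decelle}. When $k$ is large, $d_\KS$ is larger by a factor of order $k/\log k$ than the degree at which good partitions disappear.

Banks, Kleinberg and Moore~\cite{bkm} conjectured that refutation is hard whenever $d < d_\KS$. As evidence, they showed that the Lov\'asz $\vartheta$ function only begins to refute at about $4 d_\KS$. A statement about all polynomial-time algorithms needs a complexity assumption, and the natural one is that detection in the block model is hard up to $d_\KS$. But this assumes the very threshold we would like to explain. Our goal is to obtain the conjectured range from an assumption in which it does not appear.

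The assumption we use concerns random constraint satisfaction problems (CSPs) on $N$ variables. It says that if a solution is planted using a $t$-wise uniform distribution, with a little noise, then the planting cannot be detected in polynomial time from $N^{(t+1)/2-\eps}$ constraints. Feldman, Perkins and Vempala~\cite{fpv} conjectured this for Boolean variables. We need the same statement over all constant alphabets, and give it as Conjecture~\ref{conj:csp} below.

\textbf{Main results.} For colorings we reach the Kesten-Stigum threshold and pass it by a factor of $\pi^2/8 = 1.23\ldots$

\begin{theorem}
\label{thm:col}
Assume Conjecture~\ref{conj:csp}, and let $\eps > 0$. No polynomial-time algorithm refutes
\begin{enumerate}
\item[(a)] $k$-colorability in $G_{n,d}$ or $G(n,d/n)$, if $k \ge k_0(\eps)$ and
\[
d \le \left( \frac{\pi^2}{8} - \eps \right) k^2 \, ;
\]
\item[(b)] $k$-colorability in $G_{n,d}$, if $k \ge 4$ and $3 \le d \le (k-2)^2$;
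\item[(c)] the existence of an independent set of size $(\sqrt{2}-\eps)\, n/\sqrt{d}$ in $G_{n,d}$ or $G(n,d/n)$, if $d \ge d_0(\eps)$.
\end{enumerate}
\end{theorem}

\noindent
Thus no efficient algorithm certifies that the chromatic number exceeds $0.901\sqrt{d}$ when $d$ is large, although its true value is about $d/(2 \ln d)$. For good partitions we cover the conjectured range with no error term.

\begin{theorem}
\label{thm:part}
Assume Conjecture~\ref{conj:csp}. For every $k \ge 3$, every $0 < \tau < 1$ and every
\[
3 \le d < d_\KS \, ,
\]
no polynomial-time algorithm refutes the existence of a good partition in $G_{n,d}$. Moreover, for each $\eps > 0$ there is a $\tau_0 < 1$ such that, if $\tau > \tau_0$, the same holds for $3 \le d \le (16/9-\eps)\, d_\KS$.
\end{theorem}

\noindent
In both problems, then, there are degrees at which it is easy to tell the block model from a random graph, and yet hard to refute the structure that the block model plants.

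Both theorems come from one unconditional reduction, Theorem~\ref{thm:main}. It views a graph as a layered circuit in which each vertex chooses its label jointly with the labels of its earlier neighbors. It shows that any such circuit can be planted undetectably, provided that the inputs of each vertex are pairwise independent. The Kesten-Stigum threshold then appears for an elementary reason: one can arrange for $(k-1)^2$ pairwise independent uniform colors to always leave some color unused.

These results fall short of the full conjectured picture in three ways. They do not reach $4 d_\KS$, where the known refutations begin. They rule out polynomial time, whereas exponential time is believed to be necessary. Finally, our planted graphs are not distributed according to the block model, so we prove nothing about detection in that model.

\textbf{Related work.}
The closest work is that of Bandeira, Banks, Kunisky, Moore and Wein~\cite{bbkmw}. Adapting the idea of quiet planting~\cite{krzakala-zdeborova}, they deduce hardness of refutation from the existence of a planted distribution that looks random to efficient algorithms, and we use the same strategy. They show that the spectral bound $\sqrt{d}/2$ on the chromatic number is asymptotically optimal, assuming that a noisy equitable block model is hard to detect up to its own spectral threshold. Kunisky and Yu~\cite{kunisky-yu} extend this approach to noisy lifts of Ramanujan graphs. These conclusions are sharper than ours, but in each case the sharp threshold is part of the assumption.

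A second line of work proves lower bounds against specific algorithms. For detection, these include low-degree polynomials and polynomial threshold functions~\cite{hopkins-steurer,bbkmw,yu} and the local statistics hierarchy~\cite{bmr}. For refutation on sparse random graphs, they include degree-four sum-of-squares for the maximum cut~\cite{mrx} and higher-degree sum-of-squares for independent sets~\cite{kpx}.

Random CSPs have served as a source of reductions since the work of Feige~\cite{feige}, and pairwise independence as a source of hardness goes back to Austrin and Mossel~\cite{austrin-mossel}. Among reductions between average-case problems, Brennan and Bresler~\cite{brennan-bresler} treat dense block models starting from variants of planted clique. Bresler and Harbuzova~\cite{bresler-harbuzova} relate noisy XOR problems of different arities by combining pairs of equations, and we use this operation in Lemma~\ref{lem:mask}. We know of no earlier reduction from a general conjecture on random CSPs that reaches the Kesten-Stigum threshold for refutation at constant degree.

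\section{Planted CSPs, Networks, and Refutation}

\subsection{Background on planted CSPs}

Fix integers $q \ge 2$ and $K$, a distribution $\nu$ on $\Z_q^K$, and a noise rate $0 < \eta < 1$. We say $\nu$ is \emph{$t$-wise uniform} if any $t$ of its coordinates are independent and uniform. A \emph{literal} is a pair $(i,b) \in [N] \times \Z_q$, and its \emph{value} under an assignment $s \in \Z_q^N$ is $s_i + b$. A \emph{clause} is a $K$-tuple of literals on distinct variables.

A \emph{null} instance consists of $M$ independent uniformly random clauses. For a \emph{planted} instance we first choose $s$ uniformly, and then draw $M$ clauses independently as follows. With probability $\eta$ the clause is \emph{noisy}, and is uniformly random. Otherwise its variables are uniformly random, and the shifts $b$ are chosen so that the values of its literals have distribution $\nu$.

\begin{conjecture}
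\label{conj:csp}
Fix $q$, $K$, $\eta$ and $\eps > 0$, and let $\nu$ be $t$-wise uniform with $t \ge 2$. If $M \le N^{(t+1)/2-\eps}$, then no randomized polynomial-time algorithm decides whether an instance is null or planted, with probability at least $2/3$ in each case, for all large $N$.
\end{conjecture}

For $q=2$ this is the conjecture of~\cite{fpv}, with its logarithmic factor weakened to $N^\eps$. The exponent is the one at which spectral algorithms begin to work~\cite{fpv,aow}, and the noise is there to defeat Gaussian elimination. The conjecture is supported by statistical query lower bounds~\cite{fpv}, and by sum-of-squares lower bounds for the corresponding refutation problem that hold over every constant alphabet~\cite{kmow}. We will only use it with $M = O(N^{t/2})$, a factor of $\sqrt{N}$ below the threshold.

\subsection{Networks and gates}
\label{sec:networks}

Fix positive integers $L$ and $\Delta$, a constant $c_0 > 0$, and a finite set of \emph{classes}. Each class has a \emph{tail layer} and a strictly larger \emph{head layer}, both in $[L]$. A \emph{network} is a multigraph on $n$ vertices in which each vertex has a layer, and some of the edges, called \emph{wires}, have a class. A wire is directed from a vertex in the tail layer of its class to a vertex in the head layer. We require that
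\begin{itemize}
\item each vertex meets at most $\Delta$ wires,
\item the wires entering any one vertex have distinct classes, and
\item each class has at least $c_0 n$ wires.
\end{itemize}
Cut each wire into two half-edges, its \emph{tail} and its \emph{head}. A \emph{rewiring} matches tails to heads afresh within each class, and leaves the other edges alone. In a \emph{uniform rewiring} these matchings are uniformly random and independent.

Next fix a finite set $\Sigma$ of labels, and for each layer $\ell$ a distribution $\pi_\ell$ on $\Sigma$ with rational probabilities. Let $p$ be the smallest nonzero probability in any $\pi_\ell$. The \emph{type} of a vertex consists of its layer $\ell$ and the classes that enter it, listed in a fixed order. Say these classes have tail layers $\ell_1,\ldots,\ell_D$. A \emph{gate} for this type is a joint distribution of labels $(X_0,X_1,\ldots,X_D)$ such that
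\[
X_0 \sim \pi_\ell \, , \qquad X_a \sim \pi_{\ell_a} \ \text{ for } a \ge 1 \, , \qquad X_1,\ldots,X_D \text{ are pairwise independent.}
\]
There is no restriction on how the output $X_0$ depends on the inputs. Given a labeling of the vertices, the \emph{pattern} of a vertex is its own label followed by those of its $D$ in-neighbors.

\begin{theorem}
\label{thm:main}
Fix the data above, a gate $\Gamma_T$ for each type $T$, and $\gamma > 0$. There are integers $q,K,r$ and $t \ge 2$, a noise rate $\eta$, a $t$-wise uniform distribution $\nu$ on $\Z_q^K$, and a randomized polynomial-time algorithm with the following properties. Given a network on $n = \Theta(N^r)$ vertices and an instance with $N$ variables and a suitable number $M = O(N^{t/2})$ of clauses, the algorithm outputs a rewiring $G$.
\begin{enumerate}
\item[(i)] If the instance is null, $G$ is a uniform rewiring.
\item[(ii)] If the instance is planted, then with high probability $G$ has a labeling such that
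\[
\sum_{T} \sum_{x} \big| n_{T,x} - n_T \,\Gamma_T(x) \big| \le \gamma n \, .
\]
Here $n_T$ is the number of vertices of type $T$, and $n_{T,x}$ is the number of those with pattern $x$.
\item[(iii)] If the instance is planted, there is an event $\calE$ of high probability such that, for every $m$ and every set $F$ of $m$ pairs of half-edges,
\[
\Pr[F \subseteq G \text{ and } \calE] \le (2\e/p)^m \,\Pr[F \subseteq G^\circ] \, ,
\]
where $G^\circ$ is a uniform rewiring.
\end{enumerate}
These estimates hold uniformly over networks.
\end{theorem}

We prove this in Section~\ref{sec:reduction}. To apply it, we turn a random graph into a network. For $G_{n,d}$ we start from the configuration model. For $G(n,d/n)$ we start from the multigraph with a Poisson number of edges of mean $\omega = d/(n-d)$ between each pair of vertices, and a Poisson number of loops of mean $\omega/2$ at each vertex. In both cases the half-edges are uniformly matched given the degrees. Both multigraphs are simple with positive probability, and have the desired distribution when conditioned on being simple (see e.g.~\cite{wormald} for the regular case).

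Give each vertex an independent uniform layer in $[L]$. Call an edge a wire if its endpoints lie in different layers and both have degree at most $2d$, and direct it toward the larger layer. Number the wires entering each vertex in the order of that vertex's half-edges. The class of a wire consists of its two layers and its number. We call the result the \emph{standard network}. The frequencies of bounded neighborhoods in these multigraphs converge in probability, so with high probability each class has $\Theta(n)$ wires. Given the non-wire edges and the heads and tails of each class, all matchings within classes are equally likely. Hence a uniform rewiring of the standard network has the same distribution as the network itself.

Now suppose that in the planted case, with high probability, $G$ has some property $\mathcal{P}$ or is not simple. Then any polynomial-time algorithm that refutes $\mathcal{P}$ contradicts Conjecture~\ref{conj:csp}. Indeed, set $n = 2LN^r$, sample the network, rewire it, and run the algorithm if the result is simple. It rejects with positive probability in the null case, and with probability $o(1)$ in the planted case. Repeat this a large constant number of times with fresh clauses, and answer ``null'' if any run rejects. The same argument works if, in the null case, the simple graph we produce is only contiguous to the random graph.

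\subsection{A gate for colors}

All our gates are built from the following lemma.

\begin{lemma}
\label{lem:gate}
Let $k, D \ge 2$, and let $\lambda$ be a random variable taking finitely many values in $[0,1/(k-1)]$. Suppose that either
\begin{equation}
\label{eq:gate}
D^2 \,\E[\lambda^2] + \frac{k^2}{4(k-1)} \le D \, ,
\end{equation}
or else $\lambda \equiv 1/(k-1)$ and $D = (k-1)^2$. Then there are random colors $X_0,\ldots,X_D \in [k]$ such that $X_1,\ldots,X_D$ are pairwise independent, the joint distribution given $\lambda$ is invariant under permutations of the colors, and
\[
\Pr[X_a = X_0 \mid \lambda] = \frac{1-(k-1)\lambda}{k} \qquad \text{for all } a \ge 1 \, .
\]
\end{lemma}

\begin{proof}
We take $X_0 = 1$, and apply a uniformly random permutation to the colors at the end. Given $\lambda$, each input should take color $c$ with probability $p_c$, where
\[
p_1 = \frac{1-(k-1)\lambda}{k} \, , \qquad p_2 = \cdots = p_k = \frac{1+\lambda}{k} \, , \qquad \text{so that} \quad \sum_c p_c^2 = \frac{1+(k-1)\lambda^2}{k} \, .
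\]
By the symmetry among colors, two inputs are independent if and only if they agree with probability exactly $1/k$.

If we draw the inputs independently given $\lambda$, any two agree with probability at least $1/k$. Alternatively, lay intervals of lengths $Dp_1,\ldots,Dp_k$ end to end, and let $N_c$ be the number of points of a uniformly shifted copy of $\Z$ in the $c$th interval. Then $\sum_c N_c = D$, and given $\lambda$ each $N_c$ has mean $Dp_c$ and variance at most $1/4$. Give color $c$ to $N_c$ of the inputs, in uniformly random order. Two inputs now agree with probability
\[
\frac{\E \sum_c N_c^2 - D}{D(D-1)} \le \frac{D^2\big(1+(k-1)\E[\lambda^2]\big)/k + k/4 - D}{D(D-1)} \, ,
\]
which is at most $1/k$ by~\eqref{eq:gate}. In the second case of the lemma each $Dp_c$ is an integer, so the term $k/4$ is absent and the probability is exactly $1/k$. A suitable mixture of the two constructions completes the proof.
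\end{proof}

\noindent
Discarding inputs gives the same conclusion for any smaller $D$.

\subsection{Good partitions}

We now prove Theorem~\ref{thm:part}. To reach $d_\KS$ exactly, we want almost every vertex to have in-degree at most $d-1$. We arrange this with a Hamilton cycle. For $d \ge 3$, the graph $G_{n,d}$ is contiguous to the union of a uniformly random Hamilton cycle and an independent random $(d-2)$-regular graph, conditioned on being simple; and this union is simple with positive probability~\cite[Section 4]{wormald}.

Split the vertices into $L$ equal layers, and join consecutive layers by independent uniform perfect matchings. Each matching is one class of wires, and together they form $n/L$ disjoint paths. Add an independent $(d-2)$-regular configuration, and define its wires and classes as in the standard network. Again, a uniform rewiring preserves the distribution. After rewiring, we add $n/L$ edges to join the paths into a cycle, and permute the vertices at random. In the null case, conditioned on being simple, the result is contiguous to $G_{n,d}$.

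Let every $\pi_\ell$ be uniform on $[k]$. At a vertex of in-degree $D \ge 1$, use the gate of Lemma~\ref{lem:gate} with constant $\lambda = f(D)/D$, where
\[
f(D) = \begin{cases} D/(k-1) & D \le (k-1)^2 \, , \\[2pt] \sqrt{D - \dfrac{k^2}{4(k-1)}} & D > (k-1)^2 \, . \end{cases}
\]
Under this gate, the expected number of inputs that agree with the output is $(D-(k-1)f(D))/k$.

The in-degree of a vertex in layer $\ell \ge 2$ is asymptotically $1+\mathrm{Bin}(d-2,(\ell-1)/L)$. Averaged over $\ell$, this tends to the uniform distribution on $\{1,\ldots,d-1\}$ as $L \to \infty$. The edges that are not wires form an $O(1/L)$ fraction. So by Theorem~\ref{thm:main}(ii), with $L$ large and $\gamma$ small, the planted graph has with high probability a partition whose fraction of within-group edges is as close as we like to
\[
\frac{1-(k-1)\Lambda}{k} \, , \qquad \text{where} \quad \Lambda = \frac{2}{d(d-1)} \sum_{D=1}^{d-1} f(D) \, .
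\]
Refutation is therefore hard whenever
\begin{equation}
\label{eq:hard-part}
\frac{1-\tau}{k-1} < \Lambda \, .
\end{equation}

If $d-1 \le (k-1)^2$, then $\Lambda = 1/(k-1)$ and~\eqref{eq:hard-part} holds for all $\tau > 0$. For $d - 1 \ge (k-1)^2$ we claim that $\Lambda \ge 1/\sqrt{d-1}$, or equivalently
\[
\sum_{D=1}^{d-1} f(D) \ge \frac{d\sqrt{d-1}}{2} \, .
\]
This is an equality when $d-1 = (k-1)^2$. Since $k \ge 3$, we have $d \ge 5$ and $k^2/(4(k-1)) \le 9d/40$ throughout this range. Passing from $d$ to $d+1$ thus increases the left side by $f(d) \ge 0.88\sqrt{d}$, and the right side by
\[
\frac{\sqrt{d}}{2}\left( 1 + \frac{1}{1+\sqrt{1-1/d}} \right) \le 0.77 \sqrt{d} \, .
\]
The claim follows by induction. The condition $d < d_\KS$ says exactly that $(1-\tau)/(k-1) < 1/\sqrt{d-1}$, so this proves the first part of the theorem.

For the second part, note that $\Lambda \sqrt{d} \to 4/3$ as $d/k^2 \to \infty$, uniformly in $k$. Choose $C$ so that $\Lambda^2 d > 16/9 - \eps/2$ whenever $d \ge Ck^2$. If $\tau$ is close enough to $1$, then~\eqref{eq:hard-part} holds for $Ck^2 \le d \le (16/9-\eps) d_\KS$, while every $d < Ck^2$ is below $d_\KS$. \qed

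\subsection{Colorings and independent sets}

The labeling of Theorem~\ref{thm:main} may violate a few edges. For a proper coloring we repair these at the cost of one color. The argument is that of \L{}uczak~\cite{luczak}, as used in~\cite{achlioptas-moore,bkm}, and is given in the Appendix.

\begin{lemma}
\label{lem:repair}
There is an absolute constant $c_1 > 0$ with the following property. Let $d \ge 3$, and let $G$ be the output of Theorem~\ref{thm:main} on the standard network and a planted instance. With high probability, if $G$ is simple and deleting at most $c_1 (p/d)^5 n$ vertices makes it $k$-colorable, where $k \ge 3$, then $G$ is $(k+1)$-colorable.
\end{lemma}

\noindent
It is essential that this tolerance does not depend on $L$ or $\gamma$.

Part (b) of Theorem~\ref{thm:col} follows at once. Use $k-1$ colors. Every in-degree is at most $(k-2)^2$, so Lemma~\ref{lem:gate} gives gates in which no input equals the output. Delete one endpoint of each non-wire edge, and each vertex that agrees with one of its in-neighbors. This removes $O(d/L+\gamma)\,n$ vertices, so Lemma~\ref{lem:repair} applies when $L$ is large and $\gamma$ is small.

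That construction is wasteful, since only the last layers have in-degree near $d$. To do better we introduce the colors gradually, so that late vertices can use colors that few of their in-neighbors have.

\begin{proof}[Proof of Theorem~\ref{thm:col}(a) and (c)]
We may assume $d$ is large, since for bounded $d$ and large $k$ the graph is $k$-colorable with high probability. We choose the constants in this order: a small $\eps < 1/10$, a large integer $J$, then $d$, and finally $L$ and $\gamma$. We take $L$ to be a multiple of $J$, and group the layers into $J$ equal consecutive \emph{phases}. Write $S = \sqrt{d/J}$.

\emph{The marginals.} Fix rationals $u_0,u_1,\ldots$ with $1-\eps \le u_m \sqrt{2m+2} \le 1$. Then
\begin{equation}
\label{eq:u}
u_m \,(u_0 + \cdots + u_m) \le 1 \, .
\end{equation}
The colors are divided into $J$ \emph{palettes}. Palette $i$ has $k_i = \lceil \kappa_i S \rceil$ colors, where
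\[
\kappa_1 = 3\sqrt{j_0} \, , \qquad \kappa_i = (1+5\eps) \frac{\sqrt{2}}{\pi \sqrt{i}} \quad \text{for } i \ge 2 \, ,
\]
and $j_0 = j_0(\eps)$ is a large constant. A vertex in phase $j$ uses palette $i \le j$ with probability
\[
P_j(i) = \frac{k_i \,u_{j-i}}{Z_j} \, , \qquad \text{where} \quad Z_j = \sum_{i \le j} k_i \,u_{j-i} \, ,
\]
and takes a uniform color from that palette. This defines the $\pi_\ell$, and $p = \Theta(1/\sqrt{d})$ for fixed $\eps$ and $J$.

Since $\sum_{i=1}^j 1/\sqrt{i(j+1-i)} \to \pi$ as $j \to \infty$, we can choose $j_0$ so that
\begin{equation}
\label{eq:Z}
Z_j \ge (1+2\eps) S
\end{equation}
for all $j \ge j_0$. For $j < j_0$ the term $i=1$ alone gives~\eqref{eq:Z}. If $J$ and then $d$ are large enough, the total number of colors satisfies
\begin{equation}
\label{eq:colors}
1 + \sum_i k_i \le 1 + J + \left( 3\sqrt{j_0/J} + (1+5\eps)\frac{2\sqrt{2}}{\pi} \right)\sqrt{d} \le (1+6\eps)\frac{2\sqrt{2}}{\pi} \sqrt{d} \, .
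\end{equation}

\emph{The gates.} Consider a vertex in phase $j$. Draw palettes for its output and for all its inputs independently, with the probabilities above. Let $D_i$ be the number of inputs with palette $i$. Let $\lambda_i = 1/(k_i-1)$ if the output has palette $i$, and $\lambda_i = 0$ otherwise. Then $\E[\lambda_i^2] = P_j(i)/(k_i-1)^2$. For large $d$, condition~\eqref{eq:gate} therefore holds with $k_i$ colors and
\[
C_{ij} = \big\lfloor (1-\eps)\,k_i^2 / P_j(i) \big\rfloor
\]
inputs. Given the palettes, we treat each $i \le j$ independently. If $D_i \le C_{ij}$, we color the inputs in palette $i$ using the distribution of Lemma~\ref{lem:gate} conditioned on $\lambda_i$, and give the output the color $X_0$ if it lies in this palette. If $D_i > C_{ij}$, we color everything in this palette independently and uniformly.

This is a gate. To see this, condition on the palettes of the inputs, which are independent of the output's palette. Two inputs in the same palette have independent uniform colors by Lemma~\ref{lem:gate}. Two inputs in different palettes have independent uniform colors even given the output's palette.

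\emph{Conflicts are rare.} An input can equal the output only if $D_i > C_{ij}$ for some $i$. Average over the limiting distribution of types in phase $j$, in which the neighbors of a vertex have independent uniform layers. Then $D_i$ is dominated by a binomial or Poisson variable with mean
\[
\frac{d}{J} \sum_{j'=i}^{j} P_{j'}(i) \le \frac{k_i S}{1+2\eps} \,(u_0 + \cdots + u_{j-i}) \le \frac{1}{1+2\eps} \cdot \frac{k_i S}{u_{j-i}} \, ,
\]
by~\eqref{eq:Z} and~\eqref{eq:u}. On the other hand, \eqref{eq:Z} gives
\[
C_{ij} \ge (1-\eps)(1+2\eps)\frac{k_i S}{u_{j-i}} - 1 \ge \frac{k_i S}{u_{j-i}} = \Theta(d) \, .
\]
By the Chernoff bound, a conflict has probability $\e^{-\Omega(d)}$.

Now apply Theorem~\ref{thm:main}(ii). Delete the vertices that agree with an in-neighbor, and one endpoint of each non-wire edge. With high probability this removes a fraction $\e^{-\Omega(d)} + O(d/L+\gamma)$ of the vertices, and leaves a properly colored graph. The tolerance in Lemma~\ref{lem:repair} is $\Omega(d^{-15/2})$. So for suitable $d$, $L$ and $\gamma$, the chromatic number of $G$, if $G$ is simple, is at most~\eqref{eq:colors}. Since $\eps$ is arbitrary and $(2\sqrt{2}/\pi)^{-2} = \pi^2/8$, this proves (a).

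For (c), fix one color in palette $1$. The limit used for~\eqref{eq:Z} also gives $Z_j \le (1+7\eps)S$ for all $j \ge j_1(\eps)$, once $d$ is large. For large $J$, the average probability of this color is therefore
\[
\frac{1}{J} \sum_{j=1}^J \frac{u_{j-1}}{Z_j} \ge (1-9\eps)\frac{\sqrt{2J}}{JS} = (1-9\eps)\sqrt{\frac{2}{d}} \, .
\]
By Theorem~\ref{thm:main}(ii), this is its frequency in $G$ up to $\gamma + o(1)$. The deleted fraction is negligible in comparison, and the remaining vertices of this color form an independent set.
\end{proof}

\section{Constructing the Reduction with Addresses of Growing Length}
\label{sec:reduction}

We now prove Theorem~\ref{thm:main}. One would like each vertex to be a clause, and each wire a variable shared by two clauses. There are two obstacles. The output of a gate is correlated with its inputs, so the clause would not even be pairwise uniform. Also, we cannot choose the variables of a clause, so we must search for one whose inputs happen to be outputs of earlier clauses.

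To overcome these, we represent a label by the sum of a long tuple of literals. A correlation between two labels then involves many literals, which entitles us to many clauses. The search for inputs requires somewhat more clauses than this, and we pay for them by making each output tuple slightly longer than the input tuples. Different layers are then entitled to different numbers of clauses, and we even these out with masks.

\subsection{Addresses and the planting distribution}

Set
\[
\sigma_0 = 0 \, , \quad \sigma_\ell = 2\Delta\sigma_{\ell-1} + 4 \, , \quad H = \Delta \sigma_L \, , \quad h_\ell = H - \Delta\sigma_{\ell-1} \, , \quad r = 2H+5 \, , \quad t = 2(r+H+2) \, .
\]
Note that $4 \le h_\ell \le H$. Let $q \ge \max(2,p^{-(\Delta+1)})$ be a common denominator of the $\pi_\ell$. For each $\ell$, fix a map $g_\ell : \Z_q \to \Sigma$ that sends the uniform distribution to $\pi_\ell$.

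The value $\val(w)$ of a tuple $w$ of literals is the sum of their values. An \emph{address} in layer $\ell$ is a tuple $a$ of $r + \sigma_\ell$ literals on distinct variables, and its \emph{label} is $g_\ell(\val(a))$. The algorithm will know addresses, but not their labels.

The \emph{shape} of a vertex is its type together with the classes of its outgoing wires. There are finitely many shapes. A vertex in layer $\ell$ has one input address for each incoming wire, in that wire's tail layer. It has one output address in layer $\ell$ for each outgoing wire, and one more for itself. Define a distribution on the values of these addresses as follows. Draw $(X_0,\ldots,X_D)$ from the gate, give the inputs the labels $X_1,\ldots,X_D$, and give every output the label $X_0$. Then choose each value independently and uniformly from those with the right label. Let $\phi$ be the density of this distribution with respect to the uniform one. There are at most $\Delta+1$ addresses, so $0 \le \phi \le p^{-(\Delta+1)} \le q$.

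A clause will have one \emph{part} for each shape. This part consists of the addresses just listed, and a \emph{mask} $(w,w')$ made of two tuples of $h_\ell$ literals each. Let $\psi(0) = 1$, and $\psi(y) = -1/(q-1)$ for $y \ne 0$. We give the values of the literals in this part the density
\begin{equation}
\label{eq:density}
\Phi = 1 + (\phi - 1) \,\psi\big(\val(w) - \val(w')\big) \, ,
\end{equation}
where $\phi$ is evaluated at the values of the addresses. This has mean $1$, and it is nonnegative because $0 \le \phi \le q$. The gate is in force when the two halves of the mask have equal values.

We claim that $\Phi$ is $t$-wise uniform. Expand $\Phi - 1$ in characters. Since $\psi$ has mean zero, every character that appears involves all $2h_\ell$ literals of the mask. Under $\phi$, each single address has a uniform value, and so does each pair of inputs. Every character of $\phi-1$ therefore involves at least three addresses, or else two addresses of which one is an output. A character that involves an address involves all its literals. So the number of literals involved is at least
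\[
2h_\ell + \min(3r,\; 2r + \sigma_\ell + 1) \ge 2r + 2H + 5 = t+1 \, ,
\]
which proves the claim.

A clause has one further part, the \emph{parity part}. It consists of $t+1$ literals whose values are uniform subject to summing to zero. We let $\nu$ be the product of the distributions of all the parts. Each factor is $t$-wise uniform, and hence so is $\nu$. We will look at only one part of any given clause.

\subsection{The algorithm}

Let $\eta < 1/7$ and $\delta < c_0$ be small positive constants, to be chosen below. Divide the variables into a constant number of blocks of size $\Theta(N)$: one for each class, one for the vertices' own addresses, and three more called $B_0,B_1,B_2$. We first use the parity parts to find a supply of masks whose halves have equal values. The following is proved in the Appendix.

\begin{lemma}
\label{lem:mask}
Let $4 \le h \le H$. From $2N^{t/2}$ clauses one can compute in polynomial time a set $\calZ$ of pairs $(w,w')$, where $w$ and $w'$ are $h$-tuples of literals on distinct variables from $B_1$ and $B_2$ respectively, with the following property. In the planted case, for every $s$, with high probability $|\calZ| = \Theta(N^{h-1})$ and all but a fraction $3\eta$ of these pairs have $\val(w) = \val(w')$.
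\end{lemma}

Compute such a set $\calZ_\ell$ with $h = h_\ell$ for each layer. Then give each vertex its own batch of $N^{H+2}$ fresh clauses. In total we use $O(N^{r+H+2}) = O(N^{t/2})$ clauses.

We cut all the wires, and process the vertices in a fixed order of nondecreasing layer. A tail is \emph{free} if it has been given an address but has not yet been matched. A \emph{move} for a vertex $v$ consists of
\begin{itemize}
\item a free tail from each class entering $v$, to be matched to the corresponding head of $v$, and
\item an address for each tail at $v$ and one for $v$ itself, each from the appropriate block, such that these addresses have not been used before and share no variables with each other.
\end{itemize}
Distinct tails have distinct addresses, so we can identify a move with its list of input and output addresses. By our choice of blocks, no variable is repeated in a move, or between a move and a mask in $\calZ_\ell$.

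Call a class \emph{depleted} if its tail layer has been completely processed and it has fewer than $\delta n$ free tails. The step for $v$ is \emph{ordinary} if no class entering $v$ is depleted. In an ordinary step in layer $\ell$, we find the first clause in $v$'s batch whose part for $v$'s shape consists of a move and a mask in $\calZ_\ell$, and we make that move. If there is no such clause, or if the step is not ordinary, we make a uniformly random move. After the last vertex, all heads are matched and we have the rewiring $G$.

Suppose the instance is null. Given the past, the first suitable clause, if there is one, is uniform over all pairs of a move and a mask in $\calZ_\ell$. So every step makes a uniformly random move. Each head is thus matched to an independent uniform free tail of its class, which proves (i).

\subsection{The planted case}

Fix $s$, and fix sets $\calZ_\ell$ that satisfy the conclusion of Lemma~\ref{lem:mask}. Consider an ordinary step in layer $\ell$.

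First we check that the search succeeds. In a uniformly random clause, each input address belongs to a free tail of the right class with probability $\Omega(n/N^{r+\sigma_{\ell-1}}) = \Omega(N^{-\sigma_{\ell-1}})$. The outputs are admissible with probability $\Omega(1)$, and the mask lies in $\calZ_\ell$ with probability $\Omega(N^{-h_\ell-1})$. Counting tuples, the clause is suitable with probability
\[
\Omega\big(N^{-\Delta\sigma_{\ell-1} - h_\ell - 1}\big) = \Omega(N^{-H-1}) \, .
\]
A planted clause is uniformly random with probability $\eta$. So the batch contains a suitable clause, except with probability $\e^{-\Omega(N)}$.

The relevant part of a planted clause has density $\eta + (1-\eta)\Phi$ with respect to that of a null clause. Sum this over the masks in $\calZ_\ell$, using~\eqref{eq:density}. We find that a successful search chooses each move with probability proportional to
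\begin{equation}
\label{eq:weight}
W = \theta_\ell \,\phi + (1-\theta_\ell) \, , \qquad \text{where} \quad \theta_\ell = \frac{1-\eta}{|\calZ_\ell|} \sum_{(w,w') \in \calZ_\ell} \psi\big(\val(w)-\val(w')\big) \in [1-7\eta,\, 1-\eta] \, .
\end{equation}
The weight $W$ depends only on the labels of the move's addresses, and $\eta \le W \le q$. As a density on values, it describes a mixture of the gate and independent uniform values. In particular, each single address has a uniform value under $W$.

For the move to have approximately this distribution, the labels of the free tails must stay in the right proportions. We prove this in the Appendix.

\begin{lemma}
\label{lem:balance}
With high probability the following holds at all times. For each class that is not depleted, with tail layer $\ell$, and each label $x$, the number of its free tails with label $x$ differs from $\pi_\ell(x)$ times the number of its free tails by $O(n^{2/3} + n/N)$. As long as this holds, the labels of the addresses in each ordinary step are, given the past, within total variation distance $o(1)$ of their distribution under the density $W$.
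\end{lemma}

Label each vertex with the label of its own address. Define its \emph{apparent pattern} to be this label followed by the labels of its input addresses. By Lemma~\ref{lem:balance} and~\eqref{eq:weight}, in an ordinary step the apparent pattern is within distance $7\eta+o(1)$ of the gate, and the output addresses all have the same label except with probability $7\eta + o(1)$. Each class accounts for at most $\delta n$ steps that are not ordinary. By Azuma's inequality, with high probability the counts of apparent patterns are within $O(\eta+\delta)\,n$ in total of the numbers $n_T \Gamma_T(x)$. Likewise, only $O(\eta+\delta)\,n$ vertices have output addresses with unequal labels.

The true pattern of a vertex differs from its apparent pattern only if one of these last vertices is its in-neighbor. The implied constants depend only on $\Delta$ and the number of classes. Taking $\eta$ and $\delta$ small enough proves (ii).

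For (iii), let $\calE$ be the event that the sets $\calZ_\ell$ satisfy Lemma~\ref{lem:mask}, and that in each class every label of positive probability appears on at least a fraction $p/2$ of the tails. This holds with high probability, by Lemma~\ref{lem:balance} applied just after the class's tail layer has been processed.

Condition on $s$, on the $\calZ_\ell$, on all the addresses, and on the label of the tail matched to each head. This determines whether $\calE$ holds. In each step, the probability of a given move depends only on its labels, on the set of addresses used so far, and on the number of free tails with each label in each class. The same is true of the probability that the search fails. Hence all rewirings consistent with our conditioning are equally likely. In other words, $G$ consists of independent uniform matchings, one for each class and label.

A uniform matching of $b$ tails to $b$ heads contains $j$ given disjoint pairs with probability $1/(b(b-1)\cdots(b-j+1))$, which lies between $b^{-j}$ and $(\e/b)^j$. Suppose $F$ is contained in some rewiring, and that it has $m_c$ pairs in a class $c$ with $b_c$ wires. On the event $\calE$, the conditional probability that $F \subseteq G$ is at most
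\[
\prod_c \left( \frac{2\e}{p\, b_c} \right)^{m_c} \le (2\e/p)^m \,\Pr[F \subseteq G^\circ] \, .
\]
This proves (iii), and completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
We close by explaining where the construction stops. Since the inputs of a gate are pairwise independent, Bessel's inequality limits their average correlation with the output to $1/\sqrt{D}$. With $D = d-1$ this is the Kesten-Stigum bound, and we gain over it because most vertices have smaller in-degree. The vector coloring of~\cite{bkm} achieves a correlation of about $2/\sqrt{d}$, by summing over non-backtracking walks that cross every edge in both directions. In our networks information crosses each edge in one direction only, and a directed cycle would require an address longer than itself. This resembles the difference between leveled and circular constructions in homomorphic encryption~\cite{gentry}. We do not know whether Conjecture~\ref{conj:csp} implies hardness all the way up to $4d_\KS$.

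\appendix

\section{Proof of Lemma~\ref{lem:repair}}

We first show that small sets in $G$ are sparse. Let $A = 2\e^2 d/p$ and $\rho = (2\e)^{-4} A^{-5}$. Fix a set of $z \le \rho n$ vertices, and let $m = \lfloor 5z/4 \rfloor + 1$. In the configuration model, the expected number of sets of $m$ edges inside it is at most
\[
\frac{(dz)^{2m}}{2^m \,m!} \left( \frac{2}{dn} \right)^m \le \left( \frac{\e d z}{n} \right)^m .
\]
In the Poisson multigraph this expectation is $(\omega z^2/2)^m/m!$, which obeys the same bound.

A uniform rewiring of the standard network is distributed as one of these two multigraphs. Apply Theorem~\ref{thm:main}(iii) and average over the network. The probability that $\calE$ holds and some set of $z$ vertices spans more than $5z/4$ edges of $G$ is then at most
\[
\binom{n}{z} \left( \frac{Az}{n} \right)^{m} \le \left( \e A^{5/4} (z/n)^{1/4} \right)^z \le 2^{-z} \, .
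\]
The middle expression tends to $0$ for each fixed $z$, so its sum over $z \le \rho n$ is $o(1)$. Thus with high probability every set of $z \le \rho n$ vertices spans at most $5z/4$ edges. Assume this from now on.

Suppose $G$ is simple, and that $G - B$ is $k$-colorable with $0 < |B| \le \rho n/7$. Start with $U = B$. As long as there are two adjacent vertices outside $U$ that both have a neighbor in $U$, add them to $U$. Each round adds two vertices and at least three edges. After $3|B|$ rounds we would have $7|B|$ vertices spanning at least $9|B| > (5/4) \cdot 7|B|$ edges, which is impossible. So the process stops with $|U| \le \rho n$, and the set $I$ of vertices outside $U$ with a neighbor in $U$ is independent.

Every subgraph of $G[U]$ has average degree at most $5/2$, and hence a vertex of degree at most $2$. Therefore $G[U]$ is $3$-colorable. Color it with three of the $k$ colors, give $I$ a new color, and keep the original colors elsewhere. This is a proper $(k+1)$-coloring. Finally, $\rho/7 = c_1 (p/d)^5$ for an absolute constant $c_1$. \qed

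\section{Proof of Lemma~\ref{lem:mask}}

Write the parity part of a clause as $(a,w)$, where $a$ has $t+1-h$ literals and $w$ has $h$. Among the first $N^{t/2}$ clauses, keep those with $a$ in $B_0$ and $w$ in $B_1$, and call their parity parts $(a_i,w_i)$. Among the rest, keep those with $a$ in $B_0$ and $w$ in $B_2$, and call their parity parts $(a'_j,w'_j)$. A \emph{collision} is a pair $(i,j)$ with $a_i = a'_j$. We set
\[
\calZ = \big\{ (w_i,w'_j) : (i,j) \text{ is a collision} \big\} \, .
\]
If neither clause of a collision is noisy, then $\val(w_i) = -\val(a_i) = \val(w'_j)$.

Whether a clause is kept depends only on its variables, so this is independent of whether it is noisy. With high probability we keep $\Theta(N^{t/2})$ clauses from each half, and a fraction $\eta+o(1)$ of them are noisy. Condition on which clauses are kept and which are noisy. Since $h \ge 1$, the $a_i$ and $a'_j$ are independent and uniform over a set of size $\Theta(N^{t+1-h})$. The events $a_i = a'_j$ are therefore pairwise independent. By Chebyshev's inequality, with high probability there are $\Theta(N^{h-1})$ collisions, and at most a fraction $2\eta+o(1)$ of them involve a noisy clause.

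It remains to bound repetitions. Condition also on all the $a_i$ and $a'_j$. The $w_i$ and $w'_j$ are still independent, and each equals any given tuple with probability $O(N^{-h})$. Two distinct collisions differ in $i$ or in $j$, so they produce the same pair with probability $O(N^{-h})$. The expected number of such coincidences is $O(N^{2(h-1)-h}) = o(N^{h-1})$, and Markov's inequality completes the proof. \qed

\section{Proof of Lemma~\ref{lem:balance}}

Consider a class $c$ with tail layer $\ell$, and a label $x$. Let $Y_{c,x}(i)$ be the number of free tails of $c$ with label $x$ after $i$ steps, minus $\pi_\ell(x)$ times the number of free tails of $c$. We freeze this quantity once $c$ is depleted. It starts at $0$ and changes by at most $\Delta$ in each step. Let $Y(i) = \max_{c,x} |Y_{c,x}(i)|$. Implied constants below may depend on all the fixed parameters, including $\eta$ and $\delta$.

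Suppose first that step $i+1$ makes a uniformly random move. Its inputs are independent of each other and of its outputs. An input from a class that is not depleted is uniform over at least $\delta n$ free tails, so its label is within distance $O(Y(i)/n)$ of the correct marginal. A uniformly random address in a block has an exactly uniform value, because of the shifts in its literals. The output addresses are independent uniform addresses, conditioned on being new and on sharing no variables. Only $O(n)$ addresses have been used out of $\Omega(N^{r+1})$, so this condition fails with probability $O(1/N)$. Thus the labels of the outputs, and of the inputs from classes that are not depleted, are jointly within distance
\[
\beta_i = O\big(Y(i)/n + 1/N\big)
\]
of the product of their correct marginals.

In an ordinary step, apart from an event of probability $\e^{-\Omega(N)}$, the move is drawn from this distribution reweighted by $W$. Recall that $\eta \le W \le q$, and that $W$ has mean $1$ under the product of the marginals. The labels are therefore within distance $O(\beta_i)$ of their distribution under the density $W$. That distribution also has the correct marginals.

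In either kind of step, then, the conditional expectation of $Y_{c,x}(i+1) - Y_{c,x}(i)$ given the past is $O(\beta_i)$. Subtracting these conditional expectations leaves a martingale with bounded increments. By Azuma's inequality and a union bound, with high probability all these martingales stay below $n^{2/3}$ in absolute value at all times. In that case there is a constant $C$ such that
\[
Y(i) \le n^{2/3} + \frac{Cn}{N} + \frac{C}{n} \sum_{j < i} Y(j) \qquad \text{for all } i \le n \, .
\]
By induction, $Y(i) \le (n^{2/3} + Cn/N)(1+C/n)^i \le \e^C (n^{2/3} + Cn/N)$. This is the first claim. It gives $\beta_i = o(1)$, which is the second. \qed

\end{document}
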